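\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\textup{(\roman*)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZT}{\mathbb{Z}/2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of Calabi's criterion]{A short proof of Calabi's criterion for $\ZT$ harmonic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $2$-valued intrinsic harmonicity theorem of Chen, He and Yan. In every dimension the metric is given by one formula: it is the pullback of a background metric by a rank-one perturbation of the identity. A single cut-off estimate then shows both that $\ZT$ harmonic $1$-forms are transitive and that the hypothesis of local $\star$-exactness can be dropped. Thus a $\ZT$ closed $1$-form on a closed oriented manifold is harmonic for some metric if and only if it is transitive and locally intrinsically harmonic. For ordinary forms this is Volkov's theorem, which we obtain without any information on the structure of the zero set.
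\end{abstract}

\maketitle

\section{Introduction}

Let $\Sl$ be a closed subset of a Riemannian manifold $M$, with Hausdorff codimension two or more. A $\ZT$ harmonic $1$-form with singular set $\Sl$ is a closed and coclosed $1$-form $v$ on $M\setminus\Sl$, twisted by a real line bundle $\I$ with structure group $\{\pm1\}$, such that $v$ and $\nabla v$ are square integrable.

Taubes found these forms as limits of divergent sequences of connections \cite{Taubes}. They are hard to construct for a prescribed metric, because the singular set is one of the unknowns. Donaldson's deformation theorem \cite{Donaldson}, for example, rests on Nash--Moser theory. Chen, He and Yan \cite{CHY} showed that much can be gained by building the form first and choosing the metric afterwards. This approach has since been used to prescribe singular sets \cite{CHS} and to produce examples on all closed oriented three-manifolds \cite{CH}. The purpose of this paper is to simplify the proof of the criterion on which \cite{CHY} is based, and to bring that criterion to its sharp form.

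\subsection{The intrinsic harmonicity criterion}

A closed form is \emph{intrinsically harmonic} if some metric makes it harmonic. For an ordinary closed $1$-form on a closed oriented manifold, Calabi \cite{Calabi} and Volkov \cite{Volkov} reduced this property to two conditions, the former for Morse zeros and the latter in general. The form must be \emph{locally intrinsically harmonic}, that is, harmonic for some metric defined near its zeros. It must also be \emph{transitive}, that is, its kernel must have a closed transversal through every other point.

In the $2$-valued case the singular set is counted among the zeros, and \cite{CHY} adds a third condition, \emph{local $\star$-exactness}. It asks that $\star v$ be exact near the zeros, for the local metric. Precise definitions are given in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 1.2]{CHY}}]\label{thm:main}
On a closed oriented manifold, a $\ZT$ closed $1$-form which is transitive, locally intrinsically harmonic and locally $\star$-exact is $\ZT$ harmonic for some Riemannian metric.
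\end{theorem}

Our proof, including the construction of the metric, occupies Sections~\ref{subsec:metric} and~\ref{subsec:proof}. It uses only linear algebra, bump functions and the tubular neighborhood of a circle.

Local intrinsic harmonicity is clearly necessary, and so is transitivity, by \cite[Theorem 3.5]{CHY}. This leaves the role of the third condition.

\begin{question}
Does the Calabi--Volkov criterion hold for $\ZT$ closed $1$-forms without an exactness hypothesis?
\end{question}

We show that it does, and give an elementary proof of both implications.

\begin{theorem}\label{thm:sharp}
A $\ZT$ closed $1$-form on a closed oriented manifold is intrinsically harmonic if and only if it is transitive and locally intrinsically harmonic.
\end{theorem}

\subsection{Comparison with earlier proofs}

We keep one idea from Calabi, as do \cite{Volkov,CHY}. A closed extension $\omega$ of the local Hodge dual can be made to satisfy $v\wedge\omega>0$ by adding large multiples of closed forms concentrated along transversals. The simplifications concern the three other parts of the argument.

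The first is the passage to the metric. The proof in \cite{CHY} cuts $M$ into pieces, applies a gluing theorem that uses tubes fibered by leaves of $\ker v$, and refers to \cite{Calabi,Volkov} for a metric with $\star v=\omega$. Volkov obtains that metric by making $\ker v$ and $\ker\omega$ orthogonal, patching with the local metric, and solving for a scale factor along the leaves. Chen and He \cite[Theorem 2.6]{CH} give an explicit $2$-valued version in dimension three, by matching area forms on $\ker v$. We replace this construction by the identity of Lemma~\ref{lem:metric}. Its point is that an automorphism fixing $\ker v$ pointwise multiplies $v$ and the volume form by the same factor, so there is no scale factor to solve for. The formula visibly ignores the sign of $v$, and returns the old metric wherever $\omega=\star v$. We also need no decomposition of $M$, and our tubes need not be adapted to the leaves.

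The second is the necessity of transitivity. In \cite{CHY} it comes from Poincar\'e recurrence for an incomplete flow. That flow is first shown to be complete almost everywhere, using Sobolev capacities, the Sobolev embedding and a dimension bound for the zeros of harmonic forms. We replace all of these by the cut-off estimate of Lemma~\ref{lem:cutoff} and one integration along flow lines.

The third is the closed extension of $\star v$. In \cite{CHY} it is provided by the exactness hypothesis. For ordinary forms Volkov proves exactness, using unique continuation, B\"ar's theorem on zero sets \cite{Baer}, dimension theory and \v{C}ech cohomology. We observe that an extension exists as soon as the total flux vanishes, and that this follows from the same cut-off estimate.

Our devices have classical precedents. Changing the transverse direction while keeping the metric on the leaves is familiar from taut foliations \cite{Sullivan}, and low-rank corrections of a quadratic form are familiar from quasi-Newton methods \cite{DM}. The study of the set reachable by positive paths goes back to Calabi \cite{Calabi}. Logarithmic cut-offs are standard, as are the cut-offs near a small set used for removable singularities \cite{HP}.

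\section{Background on \texorpdfstring{$\ZT$}{Z/2} closed 1-forms}\label{sec:background}

This section fixes the terminology, which follows \cite{CHY}. Throughout, $M$ is a closed oriented manifold of dimension $n\ge2$, and forms and metrics are smooth. Both theorems are trivial for $n=1$: a locally intrinsically harmonic form $v$ on a circle is either zero or nowhere zero, and in the second case it is transitive and harmonic for the metric $v\otimes v$.

\subsection{Twisted forms}

Let $\Sl\subset M$ be closed, of Hausdorff dimension at most $n-2$, and let $\I\to M\setminus\Sl$ be a real line bundle with structure group $\{\pm1\}$. Local unit sections of $\I$ are flat, and $d$, $\nabla$ and $\star_g$ act on $\I$-valued forms through these trivializations. Since $\I\otimes\I$ is canonically trivial, the product of two $\I$-valued objects is an ordinary one. Inequalities between $n$-forms refer to the orientation of $M$.

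\begin{definition}
A \emph{$2$-valued closed $1$-form} $(v,\Sl,\I)$ is a closed, square integrable form $v\in\Omega^1(M\setminus\Sl;\I)$. It is a \emph{$\ZT$ closed $1$-form} if $\nabla v$ is square integrable as well. In either case it is \emph{harmonic} for a metric $g$ if $d\star_gv=0$, and \emph{intrinsically harmonic} if it is harmonic for some metric on $M$.
\end{definition}

Any two metrics on $M$ are uniformly equivalent, and their Levi-Civita connections differ by a bounded tensor. The integrability conditions therefore do not depend on the metric. We write
\[
Z=\Sl\cup\{x\in M\setminus\Sl: v(x)=0\},\qquad N=M\setminus Z .
\]
The set $Z$ is compact, and $v$ has no zeros on the open set $N$.

\subsection{The three conditions}

A smooth loop $\gamma$ in $N$ is \emph{positive} if the section $v(\dot\gamma)$ of $\gamma^*\I$ has no zeros.

\begin{definition}
A $2$-valued closed $1$-form $v$ is
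\begin{enumerate}
\item \emph{transitive} if each point of $N$ lies on a simple positive loop;
\item \emph{locally intrinsically harmonic} if it is harmonic for a metric $g_U$ on an open set $U\supset Z$;
\item \emph{locally $\star$-exact} if $U$ and $g_U$ can be chosen so that $\star_{g_U}v=d\beta$ for some $\beta\in\Omega^{n-2}(U\setminus\Sl;\I)$.
\end{enumerate}
\end{definition}

\section{Positive loops and the metric}\label{sec:existence}

In this section we prove Theorem~\ref{thm:main}. We begin with the formula for the metric, then apply it to a closed form built from positive loops. The gluing theorem of \cite{CHY} follows in the same way. Let $(v,\Sl,\I)$ be a $2$-valued closed $1$-form on $M$.

\subsection{A rank-one change of metric}\label{subsec:metric}

\begin{lemma}\label{lem:metric}
Let $g$ be a metric on $N$ with volume form $\mu$, and let $\omega\in\Omega^{n-1}(N;\I)$ satisfy $v\wedge\omega>0$. Define $\I$-valued vector fields $V,X$ by $\iota_V\mu=\star_gv$ and $\iota_X\mu=\omega$, and set
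\begin{equation}\label{eq:metric}
g'=g(A\,\cdot\,,A\,\cdot\,),\qquad A\xi=\xi+\frac{v(\xi)}{v(X)}\,(V-X).
\end{equation}
Then $g'$ is a metric on $N$ with $\star_{g'}v=\omega$, and $g'=g$ wherever $\omega=\star_gv$.
\end{lemma}

\begin{proof}
We have $v(X)\mu=v\wedge\omega>0$ and $v(V)=|v|^2>0$. Changing the signs of $v,V,X$ together does not change $A$, so $A$ is a smooth endomorphism of $TN$. It fixes $\ker v$ pointwise and sends $X$ to $V$. It therefore acts on the line $TN/\ker v$ by $\lambda=v(V)/v(X)>0$, which gives
\[
A^*v=\lambda v,\qquad A^*\mu=\lambda\mu .
\]
Thus $g'$ is a metric, and on each tangent space $A$ is an orientation-preserving isometry from $g'$ to $g$. Such an isometry intertwines the Hodge stars, so
\[
\lambda\star_{g'}v=\star_{g'}(A^*v)=A^*(\star_gv)=A^*(\iota_{AX}\mu)=\iota_X(A^*\mu)=\lambda\omega .
\]
Where $\omega=\star_gv$ we have $X=V$ and $A=\mathrm{id}$.
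\end{proof}

\subsection{Proof of the intrinsic harmonicity theorem}\label{subsec:proof}

\begin{proposition}\label{prop:correction}
Let $g$ be a metric on $M$ and let $K\subset N$ be compact. Suppose that
\begin{enumerate}
\item some closed form $\omega_0\in\Omega^{n-1}(M\setminus\Sl;\I)$ equals $\star_gv$ outside $K$;
\item each point of $K$ lies on a simple positive loop.
\end{enumerate}
Then $v$ is harmonic for a metric $g'$ on $M$ that equals $g$ near $Z$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a simple positive loop. Its normal bundle is orientable, hence trivial. So it has a tubular neighborhood $S^1\times D^{n-1}\subset N$, with oriented coordinates $(t,y)$ in which $\gamma=\{y=0\}$. After shrinking the disk, $v(\partial_t)$ has no zeros, and $s=v(\partial_t)/|v(\partial_t)|$ is a flat section of $\I$ on the tube. Take $\rho\in C_c^\infty(D^{n-1})$ with $\rho\ge0$ and $\rho(0)>0$. The form
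\[
\eta_\gamma=\rho(y)\,dy_1\wedge\dots\wedge dy_{n-1}\otimes s,
\]
extended by zero, is closed and has compact support in $N$. The product
\[
v\wedge\eta_\gamma=\rho(y)\,|v(\partial_t)|\,dt\wedge dy_1\wedge\dots\wedge dy_{n-1}
\]
is nonnegative, and it is positive near $\gamma$.

By (ii) and compactness, a finite sum $\eta$ of such forms has $v\wedge\eta>0$ on $K$. Hence, for a large constant $\Lambda$, the closed form $\omega=\omega_0+\Lambda\eta$ has $v\wedge\omega>0$ on $K$. On $N\setminus K$ we have $v\wedge\omega\ge v\wedge\star_gv>0$ by (i). Define $g'$ on $N$ by \eqref{eq:metric}. Outside the compact set $K\cup\supp\eta\subset N$ we have $\omega=\star_gv$, so $g'$ extends by $g$ across $Z$. Then $\star_{g'}v=\omega$ on $M\setminus\Sl$, and this form is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\star_{g_U}v=d\beta$ on $U\setminus\Sl$. Choose $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$ and $\varphi=1$ on an open set $W\supset Z$, and let $g_0$ be any metric on $M$. Apply Proposition~\ref{prop:correction} to
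\[
g=\varphi g_U+(1-\varphi)g_0,\qquad \omega_0=d(\varphi\beta),\qquad K=M\setminus W.\qedhere
\]
\end{proof}

\begin{remark}
The construction of $g'$ used neither the equation $dv=0$, nor the size of $\Sl$, nor any integrability. In particular it also proves \cite[Theorem 3.11]{CHY}, the version of Theorem~\ref{thm:main} for $2$-valued forms.
\end{remark}

\subsection{The relative version}

In surgery arguments, positive loops are often known to exist only through a transition region. This case needs no further work.

\begin{corollary}\label{cor:gluing}
Let $Z\subset F\subset U\subset M$, with $F$ closed and $U$ open. Suppose that $v$ is harmonic for a metric $g_U$ on $U$, that $\star_{g_U}v$ is exact on $U\setminus F$, and that each point of $M\setminus F$ lies on a simple positive loop in $N$. Then $v$ is intrinsically harmonic.
\end{corollary}

\begin{proof}
Let $\beta$ be a primitive on $U\setminus F$. Choose $\varphi$, $g$ and $K$ as above, now with $W\supset F$. The forms $\star_gv$ on $W\setminus\Sl$ and $d(\varphi\beta)$ on $M\setminus F$ agree on $W\setminus F$. They define a closed form $\omega_0$ to which Proposition~\ref{prop:correction} applies.
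\end{proof}

To recover the gluing theorem \cite[Theorem 3.10]{CHY}, take for $U$ the union of the interiors of its harmonic pieces, and for $F$ the union of these pieces with their boundary collars removed.

\section{Transitivity and the sharp criterion}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We first show that one can integrate by parts against $v$ on $N$ with no contribution from $Z$. Each implication of the theorem then follows from one such integration.

Let $(v,\Sl,\I)$ be a $\ZT$ closed $1$-form on $(M,g)$. The unit vectors of $\I|_N$ form a double cover $\pi:\hat N\to N$, possibly disconnected, with deck involution $\tau$. We give $\hat N$ the pulled-back metric and orientation. The $\I$-valued forms on $N$ correspond to the ordinary forms on $\hat N$ that are odd under $\tau$. In particular, $v$ corresponds to a closed $1$-form $\hat v$ without zeros.

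\subsection{A cut-off estimate}

\begin{lemma}\label{lem:cutoff}
For each compact set $K\subset\hat N$ and each $\epsilon>0$, there is $\chi\in C_c^\infty(\hat N)$ with $0\le\chi\le1$, $\chi=1$ on $K$, and
\[
\int_{\hat N}|\hat v|\,|d\chi|<\epsilon .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\psi:\RR\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and has $|\psi'|\le2$. On $N$ set $\chi_1=\psi(L^{-1}\log|v|)$. For large $L$ this function equals $1$ on $\pi(K)$. It vanishes unless $e^{-2L}\le|v|\le e^{2L}$, and the inequality $|d|v||\le|\nabla v|$ gives
\[
|v|\,|d\chi_1|\le 2L^{-1}|\nabla v| .
\]

The compact set $\Sl$ has zero $(n-1)$-dimensional Hausdorff measure. Given $\delta>0$, cover it by finitely many open balls $B(x_i,r_i)$ with $x_i\in\Sl$ and $\sum r_i^{n-1}<\delta$. For small $\delta$, the doubled balls are geodesic coordinate balls that miss $\pi(K)$. Choose smooth functions $\zeta_i:M\to[0,1]$, equal to $0$ on $B(x_i,r_i)$ and to $1$ outside $B(x_i,2r_i)$, with $|d\zeta_i|\le2/r_i$. Their product $\chi_2$ equals $1$ on $\pi(K)$ and satisfies $\int_M|d\chi_2|\le C\delta$, where $C$ depends only on $(M,g)$.

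The function $\chi_1\chi_2$ vanishes outside the set $\{|v|\ge e^{-2L}\}\setminus\bigcup_iB(x_i,r_i)$, which is a compact subset of $N$. Its lift $\chi$ to $\hat N$ therefore has compact support, and
\[
\frac12\int_{\hat N}|\hat v|\,|d\chi|\le\frac2L\int_N|\nabla v|+Ce^{2L}\delta .
\]
The integral on the right is finite, since $\nabla v\in L^2$ and $M$ has finite volume. Choose $L$ large, and then $\delta$ small.
\end{proof}

\subsection{Harmonic forms are transitive}

The next statement is \cite[Theorem 3.5]{CHY}. If a point were on no positive loop, the field dual to $\hat v$ would have positive flux into the set reachable from that point. Lemma~\ref{lem:cutoff} rules this out.

\begin{proposition}\label{prop:transitive}
If $v$ is harmonic for $g$, then $v$ is transitive.
\end{proposition}

\begin{proof}
For $p,q\in\hat N$, write $p\prec q$ if there is a nonconstant piecewise smooth path $c$ from $p$ to $q$ with $\hat v(\dot c)>0$ on each closed smooth piece. This relation is transitive. It is also open, because the endpoints can be moved by a $C^1$-small change of the path.

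\smallskip\noindent\emph{Step 1: Every $p\in\hat N$ satisfies $p\prec p$.}
Let $\hat V$ be the vector field dual to $\hat v$. It is divergence free and has no zeros. Consider the open set $R=\{q:p\prec q\}$ and the linear functional
\[
\ell(f)=-\int_R df(\hat V),\qquad f\in C_c^\infty(\hat N).
\]
In a flow box $(-a,a)\times D^{n-1}$ with coordinates $(t,y)$ and $\hat V=\partial_t$, the Riemannian measure is $m(y)\,dt\,dy$ for some positive function $m$. Since $\hat v(\partial_t)>0$, the set $R$ meets the box in $\{t>h(y)\}$ for some function $h:D^{n-1}\to[-a,a]$. For $f$ compactly supported in the box, integration in $t$ gives
\begin{equation}\label{eq:flux}
\ell(f)=\int_{D^{n-1}}f(h(y),y)\,m(y)\,dy ,
\end{equation}
where $f(\pm a,y)=0$. By a partition of unity, $\ell(f)\ge0$ for every nonnegative $f\in C_c^\infty(\hat N)$.

Suppose that $p\notin R$, and center the box at $p$. For all small $y$ we have $(-a/2,y)\prec p\prec(a/2,y)$. So $(a/2,y)$ lies in $R$ and $(-a/2,y)$ does not, whence $|h(y)|\le a/2$. By \eqref{eq:flux}, there is $f$ with $0\le f\le1$ and $\ell(f)>0$. Apply Lemma~\ref{lem:cutoff} with $K=\supp f$ and $\epsilon=\ell(f)$. Then $\chi\ge f$, and we obtain the contradiction
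\[
\ell(f)\le\ell(\chi)\le\int_{\hat N}|\hat v|\,|d\chi|<\ell(f).
\]

\smallskip\noindent\emph{Step 2: The loop can be made smooth and simple.}
Let $x\in N$, and take the closed path given by Step 1 through a lift of $x$. In a chart with $\hat v=du_n$ it is locally a graph over the $u_n$-axis. Smoothing these graphs, without moving the corner points, and projecting to $N$ gives a smooth positive loop through $x$.

Positivity is a $C^1$-open condition, and immersions with normal crossings are dense among immersions \cite[Chapter III, \S3]{GG}. After a small perturbation, the loop is thus embedded if $n\ge3$, and its self-intersections are finitely many transverse double points if $n=2$. A diffeomorphism $C^1$-close to the identity moves a nearby simple point of the loop back to $x$. This finishes the proof for $n\ge3$.

For $n=2$, take coordinates with $v=\pm du_2$ near each double point. The two branches are graphs $u_1=b_1(u_2)$ and $u_1=b_2(u_2)$. Replace them by two disjoint smooth graphs that agree with $\min(b_1,b_2)$ and $\max(b_1,b_2)$ away from the crossing. The result is a closed embedded $1$-manifold transverse to $\ker v$, and its component through $x$ is a simple positive loop.
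\end{proof}

\subsection{Removing the exactness hypothesis}

We use the following form of de Rham's theorem \cite[Theorem 17.30]{Lee}: on a connected oriented $n$-manifold, a compactly supported $n$-form with integral zero has a compactly supported primitive.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
An intrinsically harmonic form is locally intrinsically harmonic by definition, and it is transitive by Proposition~\ref{prop:transitive}.

Conversely, suppose that $v$ is transitive and harmonic for $g_U$. Choose a metric $g$ on $M$ that equals $g_U$ near $Z$. Then $\sigma=d\star_g\hat v$ has compact support in $\hat N$. Let $\chi$ be given by Lemma~\ref{lem:cutoff} for $K=\supp\sigma$. On each component $Y$ of $\hat N$, Stokes' theorem gives
\[
\Bigl|\int_Y\sigma\Bigr|=\Bigl|\int_Y\chi\,d\star_g\hat v\Bigr|=\Bigl|\int_Yd\chi\wedge\star_g\hat v\Bigr|<\epsilon .
\]
As $\epsilon$ is arbitrary, $\int_Y\sigma=0$. Only finitely many components meet $\supp\sigma$, so $\sigma=d\hat\alpha$ for a compactly supported form $\hat\alpha$ on $\hat N$.

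Since $\tau^*\sigma=-\sigma$, the odd form $\frac12(\hat\alpha-\tau^*\hat\alpha)$ is also a primitive of $\sigma$. It descends to an $\I$-valued form $\alpha$ with compact support in $N$, which we extend by zero. The form $\omega_0=\star_gv-\alpha$ is closed on $M\setminus\Sl$, and Proposition~\ref{prop:correction} applies with $K=\supp\alpha$.
\end{proof}

\begin{remark}
The proof does not assert that $\star_{g_U}v$ is exact near $Z$. It uses only the vanishing of the total flux on each component of $\hat N$. The support of $\alpha$ may lie anywhere in $N$, so the argument relies on transitivity on all of $N$, and it does not remove the exactness hypothesis from Corollary~\ref{cor:gluing}.
\end{remark}

\end{document}
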